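\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
\Large\textsc{Horikawa surfaces with maximal cotangent dimension\\ in almost every deformation class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
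\end{center}

\noindent\textbf{Abstract}
We construct Horikawa surfaces with big cotangent bundle for every geometric genus $p_g\geqslant 8$. They carry genus 2 fibrations of general type in the sense of Campana, and $p_g\geqslant 8$ is the exact range in which such fibrations exist on the Noether line. When the moduli space is disconnected, its second component contains no surface with a fibration of general type. We show by another method that this component also contains surfaces with big cotangent bundle once $p_g\geqslant 14$. Consequently, with at most seven exceptions, every deformation class of Horikawa surfaces contains a surface with big cotangent bundle.

\medskip
\noindent\textbf{keywords:} big cotangent bundle; symmetric differentials; Horikawa surfaces; genus 2 fibrations; Campana multiple fibers; Davenport--Stothers pairs

\section{Introduction}

A smooth complex projective surface $X$ has maximal cotangent dimension, or big cotangent bundle, if $h^0(X,S^m\Omega^1_X)$ grows like $m^3$. A surface of general type with this property has finitely many rational and elliptic curves (Bogomolov \cite{Bog}), and these contain all of its entire curves (McQuillan \cite{McQ}). The property holds when $c_1^2>c_2$. When $c_1^2\leqslant c_2$ it can be obtained from the singularities of the canonical model, see \cite{BD,RR14,ADW} and, for recent examples, \cite{LX}. It can also be obtained from a fibration, following Sakai \cite{Sak}.

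The surfaces farthest from the region $c_1^2>c_2$ are the Horikawa surfaces, that is, the minimal surfaces of general type with $K^2=2p_g-4$. Their moduli space $\cH_{p_g}$ has two connected components if $p_g\equiv 2\pmod 4$ and one otherwise \cite{Hor76}. Roulleau and Rousseau \cite{RR13} proved hyperbolicity results for the orbifolds attached to some of Persson's singular Horikawa surfaces \cite{Per}. The first smooth Horikawa surfaces with big cotangent bundle are due to Brotbek, De Oliveira and Rousseau \cite{BDR}. Their examples have
\[
p_g=5k-2,\quad k\geqslant 5,\qquad\text{that is,}\qquad p_g=23,28,33,\dots
\]
They also show that the generic member of each stratum of $\cH_{p_g}$ has no symmetric differentials. It is therefore natural to ask which deformation classes contain a surface with big cotangent bundle. We answer this for all but seven classes.

\begin{lettertheorem}\label{thm:A}
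Every Horikawa surface with $p_g\geqslant 8$ is deformation equivalent to a surface with big cotangent bundle, except possibly for the surfaces in one of the two components of $\cH_{10}$.
\end{lettertheorem}

This is the combination of Theorems \ref{thm:B} and \ref{thm:C} below. In section 2, we recall Horikawa's description and prove the bigness criterion used for both. It applies to a surface having one symmetric differential with sufficiently many zeros.

In section 3, we consider genus 2 fibrations of general type in the sense of Campana \cite{Cam}. Such fibrations were first constructed by Stoppino \cite{Sto}, and they are the source of the examples in \cite{BDR}. It is also shown in \cite{BDR} that a Horikawa surface carrying one has $p_g\geqslant 8$. We prove that this is the only restriction.

\begin{lettertheorem}[Theorem \ref{first}]\label{thm:B}
There is a Horikawa surface of geometric genus $p_g$ with a genus 2 Campana fibration of general type if and only if $p_g\geqslant 8$. For each $p_g\geqslant 8$, the first component of $\cH_{p_g}$ contains such a surface, and its cotangent bundle is big.
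\end{lettertheorem}

In \cite{Cam,Sto,BDR} the required number of multiple fibers is reached by a base change, which makes $p_g$ large. We instead write down two branch curves, for $p_g=8$ and $p_g=9$, that give five multiple fibers at once.

In section 4, we turn to the second component, where the method of \cite{BDR} cannot be applied.

\begin{lettertheorem}[Proposition \ref{restr} and Theorem \ref{second}]\label{thm:C}
Let $p_g\equiv 2\pmod 4$ and $p_g\geqslant 14$. No surface in the second component of $\cH_{p_g}$ has a Campana fibration of general type, of any genus. This component nevertheless contains a surface with big cotangent bundle.
\end{lettertheorem}

These surfaces are built from pairs of polynomials $A,C$ for which $A^2-4C^3$ has the least possible degree \cite{Stot,Zan}. Each carries an explicit symmetric differential of degree two that vanishes along a section of the genus 2 fibration.

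We do not decide the six deformation classes with $p_g\leqslant 7$, nor the second component of $\cH_{10}$. In particular, the bound $8$ is proved to be optimal for genus 2 Campana fibrations of general type, but not for bigness itself.

\section{Background and a bigness criterion}

\subsection{Horikawa surfaces}\label{bg}

A Horikawa surface is regular and has
\[
c_1^2=2p_g-4,\qquad c_2=10p_g+16,\qquad h^{1,1}=8p_g+14 .
\]
On the Hirzebruch surface $\FF_d$ we use the charts $(t,x)$ and $(1/t,x/t^d)$. We write $F$ for a fiber of the ruling $t$, and also for its pullback to a cover. The section $\Delta_0=\{x=\infty\}$ has $\Delta_0^2=-d$. A nonzero polynomial $\sum_{i=0}^6\sigma_i(t)x^i$ with $\deg\sigma_i\leqslant n-id$ defines a curve $B\in|6\Delta_0+nF|$. Its discriminant as a binary sextic is a section of $\cO_{\PP^1}(10n-30d)$.

Suppose that $n$ is even and that $B$ is simple, meaning reduced with only singularities of type $a$, $d$ or $e$. Let $X$ be the minimal resolution of the double cover branched along $B$. The ruling induces a genus 2 fibration $f:X\to\PP^1$, and $K_X$ is the pullback of $\Delta_0+(\frac n2-d-2)F$. If $n\geqslant 4d+4$ this class is nef, and the formulas of \cite[V.22]{BHPV} give
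\begin{equation}\label{inv}
p_g(X)=n-3d-2,\qquad K_X^2=2p_g(X)-4 .
\end{equation}
So $X$ is a Horikawa surface as soon as $p_g(X)\geqslant 3$.

Let $p_g\geqslant 8$. By \cite{Hor76}, the surfaces with $d\in\{0,1\}$ lie in one connected component of $\cH_{p_g}$, which we call the \emph{first component}. If $p_g\not\equiv 2\pmod 4$ there is no other. If $p_g\equiv 2\pmod 4$ there is exactly one more, the \emph{second component}. It consists of the surfaces with
\[
d=\tfrac12p_g+1,\qquad n=5d .
\]

\subsection{Symmetric differentials with zeros}

The next statement combines Bogomolov's Riemann--Roch argument with the idea behind Sakai's criterion, that the zeros of one differential can absorb the poles of others. The zeros of a $1$-form are used in a related way in \cite{GLX}. We write $e$ for the topological Euler characteristic.

\begin{proposition}\label{crit}
Let $X$ be a smooth projective surface with $p_g>0$, and let $0\neq\omega\in H^0(X,S^2\Omega^1_X)$. Let $N$ be a simple normal crossing divisor, possibly zero, and let $D$ be an effective divisor. Suppose that $\omega$ vanishes along every component of $N+D$ and that
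\[
s:=(K_X+N)^2-e(X\setminus N)+3(K_X+N)\cdot D+3D^2>0 .
\]
Then $\Omega^1_X$ is big.
\end{proposition}

\begin{proof}
The bundle $\cE=\Omega^1_X(\log N)\otimes\cO_X(D)$ has $c_1(\cE)^2-c_2(\cE)=s$, so $\chi(S^m\cE)=sm^3/6+O(m^2)$. By Serre duality,
\[
h^2(X,S^m\cE)=h^0\bigl(X,S^m\cE\otimes\cO_X(-(m-1)K_X-mN-2mD)\bigr).
\]
Since $K_X$ is effective, this is at most $h^0(X,S^m\cE)$. Hence $h^0(X,S^m\cE)\geqslant sm^3/12+O(m^2)$.

Let $j$ bound the coefficients of $N+D$. Sections of $S^m\cE$ are symmetric differentials whose poles are bounded by $m(N+D)$. So multiplication by $\omega^{jm}$ embeds $H^0(X,S^m\cE)$ in $H^0(X,S^{(2j+1)m}\Omega^1_X)$.
\end{proof}

\section{Campana fibrations of general type on Horikawa surfaces}

Let $h:X\to\PP^1$ be a fibration, and let $m_p$ be the least multiplicity of a component of the fiber over $p$. This fiber is a \emph{Campana multiple fiber} if $m_p\geqslant 2$. We call $h$ a \emph{Campana fibration of general type} if $\sum_p(1-1/m_p)>2$. Five Campana multiple fibers are always enough.

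\subsection{Restrictions}

Part (1) below is due to Brotbek, De Oliveira and Rousseau; we recall the argument.

\begin{proposition}\label{restr}
Let $X$ be a Horikawa surface with a genus 2 fibration $f$.
\begin{enumerate}
\item[(1)] If $f$ is a Campana fibration of general type, then $p_g\geqslant 8$.
\item[(2)] No other fibration on $X$ is a Campana fibration of general type.
\item[(3)] If $X$ lies in the second component, it has no Campana fibration of general type.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) It is shown in \cite[Section 5.1]{BDR}, from the classifications in \cite{Ogg,Hor77}, that a Campana multiple fiber of $f$ is of Ogg's type 29. Such a fiber has $m_p=2$ and fifteen components. At least five are needed, so
\[
8p_g+14=h^{1,1}(X)\geqslant\rho(X)\geqslant 2+5\cdot14=72 .
\]

(2) Let $h$ be a Campana fibration of general type; its base is $\PP^1$ since $X$ is regular. Let $\Gamma$ be the normalization of a curve not contracted by $h$. Every point of $\Gamma$ over $p$ has ramification index at least $m_p$, so
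\[
2g(\Gamma)-2\geqslant\deg(h|_\Gamma)\Bigl(-2+\sum_p\bigl(1-\tfrac1{m_p}\bigr)\Bigr)>0 .
\]
Thus $h$ contracts all curves of geometric genus at most $1$. Since $c_2(X)\neq-4$, the fibration $f$ has a singular fiber, and by adjunction its components have geometric genus at most $1$. So $h$ contracts a fiber of $f$, and the two fibrations agree.

(3) Here $B\cdot\Delta_0=-d<0$, so $\Delta_0\subset B$. The curve over $\Delta_0$ is then a section of $f$, so $f$ has no Campana multiple fiber. Now apply (2).
\end{proof}

\subsection{Branch curves with five bicuspidal fibers}

\begin{definition}
Let $G\in|6\Delta_0+n_0F|$ be a curve on $\FF_d$. A fiber of the ruling is \emph{bicuspidal} for $G$ if it meets $G$ in two points, near each of which $G$ has an equation
\[
u_1\xi^3+u_2\,\epsilon\,\xi^2+u_3\,\epsilon^2=0 .
\]
Here $\epsilon$ is a local parameter on the base, $(\epsilon,\xi)$ are local coordinates, the $u_i$ are holomorphic, and $u_1,u_3$ are units.
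\end{definition}

This is the configuration that produces the multiple fibers of \cite{BDR}. We use the same letter for a curve and for its equation.

\begin{lemma}\label{build}
Suppose that $G\in|6\Delta_0+n_0F|$ has bicuspidal fibers over the five distinct roots of a quintic polynomial $P(t)$. Suppose that its discriminant vanishes to order at most $10$ at every other point of $\PP^1$. Let $n\geqslant n_0+5$ be even, with $n\geqslant 4d+6$. Let $B$ be the sum of $G$, the five bicuspidal fibers and $n-n_0-5$ general fibers.

Then $B$ is simple. The associated Horikawa surface $X$ has five Campana multiple fibers, and $\Omega^1_X$ is big.
\end{lemma}

\begin{proof}
The discriminant is not identically zero. If a fiber $\{\epsilon=0\}$ is contained in $G$, then $\operatorname{disc}(G)=\epsilon^{10}\operatorname{disc}(G/\epsilon)$. So the rest of $G$ is transverse to this fiber. In particular $G$ is reduced. At any other fiber $F$, the order of the discriminant is
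\begin{equation}\label{disc}
\sum_{p\in G\cap F}\bigl(\mu_p(G)+(G\cdot F)_p-1\bigr),
\end{equation}
where $\mu_p$ is the Milnor number. A singularity that is not simple has $\mu_p\geqslant 9$ and multiplicity at least $3$, so it contributes at least $11$. The general fibers add only nodes. Hence $B$ is simple away from the roots of $P$. At each of the ten cusps, $B$ has principal part $\epsilon(u_1\xi^3+u_3\epsilon^2)$, so it has an $e_7$ singularity.

Consider the fiber of $f$ over a root of $P$. Its non-exceptional component lies over $B$, so it has multiplicity $2$. Let $v$ be the valuation of an exceptional component, and suppose $v(\epsilon)=1$. As $v(\xi)\geqslant1$, we get $v(G)=2$. The equation $y^2=\epsilon G$ of the cover then gives $2v(y)=3$, which is absurd. So this fiber is a Campana multiple fiber.

Bigness is now the orbifold Sakai criterion of \cite{BDR}. It can also be seen directly. The differential $\omega=\dd t^2/P$ has order at least $2(m-1)-m\geqslant0$ along a component of multiplicity $m$ over a root of $P$. So $\omega$ is holomorphic on $X$, and it vanishes on the fiber $F_\infty$ because $\deg P=5$. Proposition \ref{crit} applies with $N=0$ and $D=jF_\infty$ for large $j$, since $s=c_1^2-c_2+6j$.
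\end{proof}

We first treat the extremal case. The starting point is the identity
\begin{equation}\label{golden}
(1+w-w^2)^3=1+3w-5w^3+3w^5-w^6,
\end{equation}
in which the terms $w^2$ and $w^4$ are missing. It lets us look for $G$ among the sextics with only five nonzero coefficients. Put
\[
P=t(9t^4+502t^2-111),\qquad M=81+158t^2-639t^4,\qquad \Phi=(1+t)^3(9-32t+3t^2)^2 .
\]
Expanding both sides, one checks that
\begin{align}
M+P&=(1-t)(81-30t+128t^2+630t^3-9t^4),\label{id1}\\
2M+9P&=(9-32t+3t^2)(18-47t-138t^2+27t^3),\label{id2}\\
3\Phi&=(t^2+3)(M+3P)+16tP .\label{id3}
\end{align}
By \eqref{id1} and \eqref{id2},
\[
U=\frac{1+t}{1-t}\,(M+P),\qquad V=\frac{9+32t+3t^2}{9-32t+3t^2}\,\Bigl(M+\frac92P\Bigr)
\]
are polynomials of degree $5$. A bar will denote the substitution $t\mapsto-t$, so that $\overline M=M$ and $\overline P=-P$.

\begin{proposition}\label{eight}
The curve in $|6\Delta_0+5F|$ on $\FF_0$ defined by
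\[
G=\overline V+3\overline Ux-5Mx^3+3Ux^5-Vx^6
\]
satisfies the hypotheses of Lemma \ref{build}.
\end{proposition}

\begin{proof}
The five roots of $P$ are $0$ and the square roots of $(-251\pm80\sqrt{10})/9$. Let $t_0$ be one of them. Neither $t^2+3$ nor $M$ vanishes at $t_0$, because $9T^2+502T-111$ is irreducible over $\QQ$ and is not proportional to $81+158T-639T^2$. So $\epsilon=P/M$ is a local parameter at $t_0$.

By \eqref{id3} we have $3\overline\Phi=(t^2+3)(M-3P)+16tP$. Hence $\Phi$ and $\overline\Phi$ are units at $t_0$, and $\Phi/\overline\Phi=1+6\epsilon+O(\epsilon^2)$. The units $u=U/M$ and $v=V/M$ satisfy
\[
u\bar u=1-\epsilon^2,\qquad v\bar v=1-\tfrac{81}4\epsilon^2,\qquad
\frac{u^3}{v^2}=\frac{\Phi}{\overline\Phi}\cdot\frac{(1+\epsilon)^3}{(1+\frac92\epsilon)^2}=1+c\,\epsilon^2+O(\epsilon^3)
\]
for some $c\in\QQ(t_0)$. The linear term vanishes since $6+3-9=0$.

Put $r=v/u$. Modulo $\epsilon^3$ we obtain
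\begin{align*}
u&\equiv r^2(1+c\epsilon^2), & \bar u&\equiv r^{-2}\bigl(1-(1+c)\epsilon^2\bigr),\\
v&\equiv r^3(1+c\epsilon^2), & \bar v&\equiv r^{-3}\bigl(1-(\tfrac{81}4+c)\epsilon^2\bigr).
\end{align*}
In the fiber coordinate $w=rx$, identity \eqref{golden} gives
\[
\frac{r^3G}{M}\equiv(1+w-w^2)^3-\epsilon^2\Bigl[\tfrac{81}4+3w+c\,(1+3w-3w^5+w^6)\Bigr]\pmod{\epsilon^3}.
\]
So the fiber over $t_0$ is bicuspidal, provided that the bracket does not vanish at $w=(1\pm\sqrt5)/2$.

At these points $w^5=5w+3$ and $w^6=8w+5$, so the bracket equals
\[
\bigl(\tfrac{81}4-3c\bigr)+(3-4c)\,w .
\]
The two coefficients cannot both be zero. It is therefore enough to show that $\sqrt5\notin\QQ(t_0)$. This is clear for $t_0=0$. Otherwise $\QQ(t_0)$ has degree at most $4$ and contains $\sqrt{10}$. If it contained $\sqrt5$, it would be the totally real field $\QQ(\sqrt2,\sqrt5)$. This is impossible, since $t_0^2$ has a negative conjugate.

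It remains to consider the discriminant. The coefficient of $t^5$ in $G$ is
\[
-\tfrac{27}2\,(3-2x+2x^5+3x^6)=-\tfrac{27}2\,(x^2+1)\,x^2(3\tau^2+2\tau+3),\qquad \tau=x-x^{-1}.
\]
The two roots of $3\tau^2+2\tau+3$ differ from the critical values $\tau(\pm i)=\pm2i$. So this sextic has six distinct roots, and the discriminant of $G$ is a nonzero section of $\cO_{\PP^1}(50)$. By \eqref{disc} it has order $8$ at each root of $P$. Only $10$ zeros remain.
\end{proof}

\begin{proposition}\label{nine}
Put $\sigma=x^2+t^2+1$. The curve in $|6\Delta_0+9F|$ on $\FF_1$ defined by
\[
G=2t\sigma^3+3(1+t^5)\sigma^2+6t^4\sigma+t^3(1+t^5)
\]
satisfies the hypotheses of Lemma \ref{build}, with $P=1-t^5$.
\end{proposition}

\begin{proof}
The polynomial $G$ has total degree $9$, so it defines a curve in the stated class. With $\zeta=1+t\sigma=tx^2+t^3+t+1$ we have
\[
t^2G=2\zeta^3-3P\zeta^2+P^2 .
\]
At a fifth root of unity $t^3+t+1\neq0$, so $\zeta$ has two simple zeros on the fiber. Hence these five fibers are bicuspidal.

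The cubic in $\zeta$ above has discriminant $108P^5-108P^4=-108t^5P^4$. So $G$, as a cubic in $x^2$, has discriminant $-108t^3P^4$, and its leading coefficient is $2t$. Its discriminant as a sextic in $x$ is then a nonzero constant times
\[
t\cdot(t^3P^4)^2\cdot G(t,0)=t^7P^8\,G(t,0).
\]
Here $G(t,0)$ has degree $9$ and $G(0,0)=3$. As a section of $\cO_{\PP^1}(60)$, the discriminant has order $7$ at $0$, order $4$ at $\infty$, and order at most $9$ at any other point where $P\neq0$.
\end{proof}

\begin{theorem}\label{first}
For every $p_g\geqslant8$, the first component of $\cH_{p_g}$ contains a surface with a genus 2 Campana fibration of general type and with big cotangent bundle. No Horikawa surface with $p_g\leqslant7$ has a genus 2 Campana fibration of general type.
\end{theorem}

\begin{proof}
Apply Lemma \ref{build} to the curve of Proposition \ref{eight} with $n=10,12,\dots$, and to the curve of Proposition \ref{nine} with $n=14,16,\dots$. By \eqref{inv} we obtain $p_g=8,10,\dots$ and $p_g=9,11,\dots$ respectively. The last assertion is Proposition \ref{restr}(1).
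\end{proof}

\section{Maximal cotangent dimension in the second component}

Throughout this section $d\geqslant8$ is even and $p_g=2d-2$. Write
\[
2d=3\nu+k,\qquad k\in\{1,2,3\}.
\]
For $d=8,10,12$ we get $(\nu,k)=(5,1),(6,2),(7,3)$. So in all cases $\nu\geqslant k+4$, or equivalently
\begin{equation}\label{room}
\nu+k\leqslant d-2 .
\end{equation}

\subsection{The surfaces}

We use the following theorem of Stothers \cite{Stot}, see also Zannier \cite{Zan}. \emph{For every $\nu\geqslant1$ there are coprime polynomials $A,C\in\CC[t]$, of degrees $3\nu$ and $2\nu$, such that $H=A^2-4C^3$ has degree $\nu+1$.} By the Mason--Stothers inequality, $ACH$ has at least $6\nu+1$ distinct roots. This is its degree, so all its roots are simple.

Choose a factor $L$ of $H$ of degree $k-1$, and put
\begin{gather*}
a=LA,\qquad b=L^2C^3,\qquad \delta=a^2-4b=L^2H,\qquad g=LH,\\
Q=x^4+ax^2+b,\qquad z=2x^2+a,\qquad\text{so that}\quad 4Q=z^2-\delta .
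\end{gather*}
We view $a,b,\delta,g$ as sections of $\cO(2d),\cO(4d),\cO(4d),\cO(d)$ on $\PP^1$. The zeros of $b\delta$ are of three types, with the following orders of vanishing:
\[
\begin{array}{c|l|cccc}
\text{type}&\text{points}&a&b&\delta&g\\ \hline
\mathrm{I}&\text{the $2\nu$ roots of $C$}&0&3&0&0\\
\mathrm{II}&\text{the $k-1$ roots of $L$, and $\infty$}&1&2&2+w&\geqslant2\\
\mathrm{III}&\text{the roots of $H/L$}&0&0&1&1
\end{array}
\]
Here $w=1$ at a root of $L$ and $w=5\nu-1$ at $\infty$. The order of $g$ at $\infty$ is $d-\nu-k$, which is at least $2$ by \eqref{room}.

The polynomial $xQ$ defines the curve
\[
B=\Delta_0+\{x=0\}+\{Q=0\}\in|6\Delta_0+5dF|
\]
on $\FF_d$, in which $\Delta_0$ is disjoint from the rest. This curve is smooth where $b\delta\neq0$. It is also smooth over the points of type III, since $4Q=z^2-\delta$. Over a point of type I or II it has one singularity, at $x=0$. We describe it using a local parameter $t$ on the base.

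\medskip
\noindent\textbf{Type I.} After multiplying $x,t,y$ by units, the double cover $y^2=xQ$ becomes $y^2=x(x^2+t^3)$, an $E_7$ singularity. Its resolution is a chain $\Theta_1,\dots,\Theta_6$ with a curve $\Theta_7$ attached to $\Theta_4$. The valuations $v$ along these curves are:
\begin{equation}\label{E7}
\begin{array}{c|ccccccc}
&\Theta_1&\Theta_2&\Theta_3&\Theta_4&\Theta_5&\Theta_6&\Theta_7\\ \hline
v(t)&1&2&3&4&3&2&2\\
v(x)&3&4&5&6&4&2&3\\
v(Q)&3&6&9&12&8&4&7
\end{array}
\end{equation}

\noindent\textbf{Type II.} We may take $t=a=z-2x^2$, and $(x,z)$ are local coordinates. Give them the weights $1$ and $w+2$. Then $4xQ$ has principal part $x(z^2-\gamma x^{2w+4})$ with $\gamma\neq0$, so the cover has a $D_{2w+6}$ singularity. Its resolution is a chain $\Theta_1,\dots,\Theta_{2w+4}$ with two curves $\Theta_\pm$ attached to the last one. We have
\begin{equation}\label{Dn}
\begin{array}{ll}
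v(x)=2,\quad v(z)=i,\quad v(Q)=2i,\quad v(t)=\min(i,4)&\text{along }\Theta_i,\\[2pt]
v(x)=1,\quad v(z)=w+2,\quad v(t)=2&\text{along }\Theta_\pm .
\end{array}
\end{equation}

Thus $B$ is simple. By section \ref{bg}, the minimal resolution $X$ of
\[
y^2=x\,(x^4+LA\,x^2+L^2C^3)
\]
is a Horikawa surface in the second component of $\cH_{2d-2}$.

Let $R\subset X$ be the section of $f$ lying over $\{x=0\}$. Let $N$ be the sum of all the exceptional curves, except for the curves $\Theta_6$ over the points of type I. So $N$ consists of $2\nu$ configurations $D_6$, of $k-1$ configurations $D_8$, and of one configuration $D_{10\nu+4}$.

\subsection{An explicit symmetric differential}

Obtaining differentials on a cover from an explicit rational differential on the base is a method of Vojta \cite{Voj}, developed in \cite{GU}. The differential adapted to $B$ is $\omega=(g/x)\,\eta$, where
\begin{equation}\label{W1}
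\eta=\dd\log\frac{z^2}{\delta}\cdot\dd\log\frac{Q}{\delta}-\dd\log\frac{a^2}{\delta}\cdot\dd\log\frac{b}{\delta}.
\end{equation}
The four quotients in \eqref{W1}, and $g/x$, are rational functions on $\FF_d$. So $\omega$ has the same expression in both charts.

We need two more formulas for $\eta$. Put
\[
\lambda=\frac{\dd\delta}{2\delta},\qquad \alpha=\dd z-z\lambda,\qquad \beta=\dd a-a\lambda,\qquad \theta=2\,\frac{\dd x}{x}-\lambda .
\]
From $\delta=z^2-4Q$ we get $\dd\log(z^2/\delta)=2\alpha/z$ and $\dd\log(Q/\delta)=z\alpha/2Q$. The same holds with $(a,b,\beta)$ in place of $(z,Q,\alpha)$. Hence
\begin{equation}\label{W2}
\eta=\frac{\alpha^2}{Q}-\frac{\beta^2}{b},\qquad
\alpha=\frac{2Q}{\delta}\Bigl(z\frac{\dd Q}{Q}-2\,\dd z\Bigr),\qquad
\beta=\frac{2b}{\delta}\Bigl(a\frac{\dd b}{b}-2\,\dd a\Bigr).
\end{equation}
Substituting $\alpha=\beta+2x^2\theta$ gives
\begin{equation}\label{W3}
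\omega=\frac{gx}{Q}\Bigl(4x^2\theta^2+4\beta\theta-(x^2+a)\frac{\beta^2}{b}\Bigr).
\end{equation}
The coefficient of $\dd x^2$ shows that $\omega\neq0$.

\begin{lemma}\label{holo}
The differential $\omega$ is holomorphic on $X$ and vanishes along $R+N$.
\end{lemma}

\begin{proof}
It suffices to work at the generic point of each irreducible curve $\Gamma\subset X$. Let $v$ be its valuation. Let $\ell$ denote the order along $\Gamma$ of a rational section of $S^j\Omega^1_X(\log\Gamma)$. For a nonzero rational function $\varphi$ we have $\ell(\dd\varphi)\geqslant v(\varphi)$. In particular $\ell(\theta)\geqslant0$, and \eqref{W1} gives
\begin{equation}\label{basic}
\ell(\omega)\geqslant v(g)-v(x).
\end{equation}
If $\ell(\omega)\geqslant2$, then $\omega$ is holomorphic along $\Gamma$. If $\ell(\omega)\geqslant3$, then it vanishes along $\Gamma$.

\medskip
\noindent Case: $\Gamma$ is not exceptional.

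Suppose first that $v(x)=v(\delta)=0$. Then $\dd Q^2/Q$ is holomorphic because $Q=y^2/x$. So is $\dd b^2/b$, because $b$ has no simple zero. Hence $\omega$ is holomorphic by \eqref{W2}.

If $\Gamma$ lies over $\Delta_0$, then $v(x)=-2$. If $\Gamma$ lies in a fiber of type II, then $v(x)=0$ and $v(g)\geqslant2$. In both cases \eqref{basic} gives $\ell(\omega)\geqslant2$.

If $\Gamma$ lies in a fiber of type III, then $Q$ and $b$ are units and $\lambda$ has a simple pole. In $\eta=(\dd z-z\lambda)^2/Q-(\dd a-a\lambda)^2/b$, the coefficient of $\lambda^2$ is $z^2/Q-a^2/b=\delta(1/Q-1/b)$. So $\eta$ has at most a simple pole, which $g$ cancels.

Finally let $\Gamma=R$. Then $v(x)=2$, so both $x$ and the $1$-form $x\theta=2\,\dd x-x\lambda$ vanish along $R$. By \eqref{W3}, so does $\omega$.

\medskip
\noindent Case: $\Gamma$ is exceptional over a point of type I.

Here $\delta$ is a unit and $v(b)=3v(t)$. Formula \eqref{W2} gives
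\[
\ell(\omega)\geqslant\min\bigl(v(Q),3v(t)\bigr)-v(x).
\]
By \eqref{E7}, the right side is $4,6,4,2,3$ along $\Theta_3,\dots,\Theta_7$. Also $\ell(\beta)\geqslant3v(t)$ by \eqref{W2}, so \eqref{W3} gives
\[
\ell(\omega)\geqslant v(x)-v(Q)+\min\bigl(2v(x),3v(t)\bigr).
\]
This is $3$ along $\Theta_1$ and $4$ along $\Theta_2$. So $\omega$ is holomorphic along $\Theta_6$ and vanishes along the other six curves.

\medskip
\noindent Case: $\Gamma$ is exceptional over a point of type II.

By \eqref{Dn} and \eqref{basic}, we have $\ell(\omega)\geqslant2v(t)-v(x)\geqslant3$ along $\Theta_\pm$ and along $\Theta_i$ for $i\geqslant3$. Now let $i\in\{1,2\}$. Since $\beta=\frac a2\,\dd\log(a^2/\delta)$, we have $\ell(\beta)\geqslant i$ and $\ell(\beta^2/b)\geqslant0$. Moreover $v(x^2+a)=i$. So the bracket in \eqref{W3} has $\ell\geqslant i$, and
\[
\ell(\omega)\geqslant2i+2-2i+i\geqslant3 .\qedhere
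\]
\end{proof}

\subsection{Bigness}

\begin{theorem}\label{second}
The surface $X$ has big cotangent bundle. Hence the second component of $\cH_{p_g}$ contains a surface of maximal cotangent dimension for every $p_g\equiv2\pmod4$ with $p_g\geqslant14$.
\end{theorem}

\begin{proof}
The pullback of the section $\{x=0\}$ is $2R+\sum_\Theta v_\Theta(x)\,\Theta$, summed over the exceptional curves. It has degree $0$ on each of them. By \eqref{E7} and \eqref{Dn}, it follows that $R\cdot\Theta_1=1$ over every singular point, and that $R$ meets no other exceptional curve. The degree of this pullback on $R$ is $d$, so
\[
d=2R^2+3\cdot2\nu+2k=2R^2+4d .
\]
Thus $R^2=-3d/2$, and $K_X\cdot R=3d/2-2$ by adjunction.

Each of the $2\nu+k$ connected components $N_j$ of $N$ is a chain starting at $\Theta_1$, with two curves attached at its other end. Let $Z_j$ be the divisor with coefficient $2$ on the chain and $1$ on these two curves. It has degree $-2$ on $\Theta_1$ and degree $0$ on the other curves of $N_j$, and $Z_j\cdot R=2$. So the effective divisor
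\[
D=2R+\sum_jZ_j
\]
is orthogonal to every component of $N$. We get
\[
(K_X+N)\cdot D=3d-4,\qquad D^2=2R\cdot D=-6d+4(2\nu+k)=k-\nu .
\]

The divisor $N$ is a union of $2\nu+k$ disjoint trees of $(-2)$-curves. Its number of components is
\[
12\nu+8(k-1)+10\nu+4=22\nu+8k-4 .
\]
Therefore $K_X\cdot N=0$, $N^2=-2(2\nu+k)$ and $e(N)=24\nu+9k-4$. Since $c_1^2(X)-c_2(X)=-16d-4=-24\nu-8k-4$, we find
\[
(K_X+N)^2-e(X\setminus N)=-4\nu-k-8 .
\]

By Lemma \ref{holo}, $\omega$ vanishes along every component of $N+D$. The number $s$ of Proposition \ref{crit} is
\[
s=-4\nu-k-8+3(3d-4)+3(k-\nu)=\tfrac{13}2(\nu+k)-20\geqslant19,
\]
because $\nu+k\geqslant6$. So $\Omega^1_X$ is big.
\end{proof}

Theorems \ref{first} and \ref{second} cover every connected component of $\cH_{p_g}$ with $p_g\geqslant8$, except the second component of $\cH_{10}$. This proves Theorem \ref{thm:A}.

\begin{remark}
For $p_g=10$ we have $d=6$ and $(\nu,k)=(3,3)$. The surface $X$ still exists, but \eqref{room} fails. Then $g$ does not vanish at $\infty$, and $\omega$ has a pole on the fiber over $\infty$.
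\end{remark}

\begin{thebibliography}{99}

\bibitem{ADW} Y.~D. Asega, B. De Oliveira and M. Weiss, \emph{Surface quotient singularities and bigness of the cotangent bundle}, Parts I and II; Part II is arXiv:2312.03190.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{Bog} F. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977).

\bibitem{BD} F. Bogomolov and B. De Oliveira, \emph{Hyperbolicity of nodal hypersurfaces}, J. Reine Angew. Math. \textbf{596} (2006).

\bibitem{BDR} D. Brotbek, B. De Oliveira and E. Rousseau, \emph{Surfaces of general type with extremal cotangent dimension}, arXiv:2609.18798.

\bibitem{Cam} F. Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. \textbf{117} (2005).

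\bibitem{GU} N. Garc\'ia-Fritz and G. Urz\'ua, \emph{Families of explicit quasi-hyperbolic and hyperbolic surfaces}, Math. Z. \textbf{296} (2020).

\bibitem{GLX} F. Gounelas, C. Liedtke and W.-Y. Xu, \emph{Symmetric differentials and cotangent positivity on algebraic surfaces}, arXiv:2612.42049.

\bibitem{Hor76} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. \textbf{104} (1976).

\bibitem{Hor77} E. Horikawa, \emph{On algebraic surfaces with pencils of curves of genus two}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem{LX} X. L\"u and W.-Y. Xu, \emph{Orbifold Chern slopes of surfaces with negative second Segre number and big cotangent bundle}, arXiv:2611.26152.

\bibitem{McQ} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES \textbf{87} (1998).

\bibitem{Ogg} A.~P. Ogg, \emph{On pencils of curves of genus two}, Topology \textbf{5} (1966).

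\bibitem{Per} U. Persson, \emph{Horikawa surfaces with maximal Picard numbers}, Math. Ann. \textbf{259} (1982).

\bibitem{RR13} X. Roulleau and E. Rousseau, \emph{On the hyperbolicity of surfaces of general type with small $c_1^2$}, J. London Math. Soc. \textbf{87} (2013).

\bibitem{RR14} X. Roulleau and E. Rousseau, \emph{Canonical surfaces with big cotangent bundle}, Duke Math. J. \textbf{163} (2014).

\bibitem{Sak} F. Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, in: Lecture Notes in Math. \textbf{732}, Springer, 1979.

\bibitem{Sto} L. Stoppino, \emph{A note on fibrations of Campana general type on surfaces}, arXiv:1002.2789.

\bibitem{Stot} W.~W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford \textbf{32} (1981).

\bibitem{Voj} P. Vojta, \emph{Diagonal quadratic forms and Hilbert's tenth problem}, Contemp. Math. \textbf{270} (2000).

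\bibitem{Zan} U. Zannier, \emph{On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem}, Acta Arith. \textbf{71} (1995).

\end{thebibliography}

\end{document}
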